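\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{THEOREM}
\newtheorem{lem}{LEMMA}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\RR}{\mathbf R}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HS}{\mathrm{HS}}

\title{\bf On the convexity of the energy of atoms\\ in strong magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the successive ionization energies of an atom in a sufficiently strong homogeneous magnetic field $B$ are strictly decreasing. This holds for every nuclear charge $Z$ and for all electrons that are bound at the leading order $(\ln B)^2$. It covers the positive ions, the neutral atom, and negative ions with up to $2Z-O(Z^{2/3})$ electrons. Molecules aligned with the field are included. The result is a strong field version of the conjecture that atomic energies are convex in the number of electrons. The proof rests on a Lee--Yang property of repulsive contact interactions. This property gives convexity for the Lieb--Liniger gas in an external potential, and a lower bound on its spectral gap.
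\end{abstract}

\section{Introduction and main result}

Consider $N$ identical particles of spin $\frac12$ in the field $\B=(0,0,B)$, attracted by $K$ fixed nuclei with charges $Z_k>0$:
\begin{equation}\label{ham}
H_{N,B}=\sum_{i=1}^N\Big(H_\A^{(i)}-\sum_{k=1}^K\frac{Z_k}{|\x_i-\RR_k|}\Big)+\sum_{i<j}\frac1{|\x_i-\x_j|}.
\end{equation}
Here $H_\A=[\boldsymbol\sigma\cdot(-i\nabla+\A)]^2$ is the Pauli operator and $\A=\frac12\B\times\x$. The particles may be fermions or bosons. The main case is the atom, $K=1$. In general we put $Z=\sum_kZ_k$ and $\RR_k=(0,0,r_k/\ln B)$ with fixed $r_k\in\R$, since $1/\ln B$ is the length of an atom along a strong field. Let $E(N,B)$ be the bottom of the spectrum, with $E(0,B)=0$. The $N$-th ionization energy is
\[
I(N,B)=E(N-1,B)-E(N,B)\ge0 .
\]
If it is positive, then $E(N,B)$ is an eigenvalue and the ion with $N$ electrons exists.

There are two basic questions about the sequence $I(1,B),I(2,B),\dots$. The first is where it ends. For $B=0$, Lieb \cite{lieb} showed that an atom binds fewer than $2Z+1$ electrons, and a bound $Z+C$ is given in the recent preprint \cite{oai}. For $B>0$, upper bounds are due to Seiringer \cite{sei} and Nam \cite{nam}. In very strong fields large atoms bind asymptotically at least $2Z$ electrons \cite{lsy}, and Lieb's bound is violated for some small $Z$ \cite{bd}.

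The second question is whether the sequence decreases, that is, whether $E$ is convex in $N$. For atoms this is a long-standing conjecture \cite{pplb,lieb83,simon,ls}. Even the weaker statement that a nucleus binding $N$ electrons also binds $N-1$ is listed as open in \cite{namrev}. Convexity is not a general property of Coulomb systems, since it fails for certain molecules with small fractional charges \cite{dln}. None of the bounds quoted above compares two ionization energies with each other.

We treat the second question in strong fields. Baumgartner, Solovej and Yngvason \cite{bsy} proved for atoms that $E(N,B)/(\ln B)^2$ converges, as $B\to\infty$, to the ground state energy $e(N)$ of the one-dimensional boson Hamiltonian
\begin{equation}\label{hn}
h_N=\sum_{i=1}^N\big(-\partial_i^2+V(x_i)\big)+\sum_{i<j}\delta(x_i-x_j)
\end{equation}
with $V=-Z\delta$. No exact solution of this model is known for general $N$. It has also been studied as an ``artificial atom'' of cold bosons, by mean field and numerical methods \cite{bra}. We set $e(0)=0$ and $\iota(N)=e(N-1)-e(N)$.

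Our basic result holds for any external potential.

\begin{thm}[Convexity for contact interactions]\label{t1}
Let $V$ be a finite signed measure on $\R$ with compact support. Then
\[
\iota(N)\ge\iota(N+1)\ge0\qquad\text{for all }N\ge1,
\]
and the first inequality is strict whenever $\iota(N)>0$.
\end{thm}

Hence there is a single threshold $N_*\in\{0,1,\dots,\infty\}$ such that $h_N$ binds exactly when $N\le N_*$. To apply this to \eqref{ham} we take $V=-\sum_kZ_k\delta(\cdot-r_k)$.

\begin{thm}[Ionization energies in strong fields]\label{t2}
Fix the $Z_k$ and $r_k$. For fermions as well as for bosons the following holds.
\begin{enumerate}
\item[(a)] As $B\to\infty$, $I(N,B)/(\ln B)^2\to\iota(N)$ uniformly in $N$.
\item[(b)] For every integer $1\le M\le N_*$ there is a $B_0$ such that
\begin{equation}\label{main}
I(1,B)>I(2,B)>\dots>I(M,B)>I(M+1,B)\ge0
\end{equation}
for all $B\ge B_0$. In particular, all ions with at most $M$ electrons exist.
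\item[(c)] $N_*\ge\lfloor Z\rfloor+1$.
\end{enumerate}
\end{thm}

Thus for every element, in a strong enough field, the ionization energies decrease strictly along the whole sequence from the one-electron ion to the singly charged anion. For large atoms the range is almost twice as long, and convexity determines each ionization energy separately.

\begin{thm}[Large atoms]\label{t3}
Let $K=1$. There is a universal constant $C$ such that, for all $Z\ge1$ and $N\ge1$,
\[
\Big|\sqrt{\iota(N)}-\tfrac14(2Z-N)_+\Big|\le CZ^{2/3}.
\]
In particular, $N_*\ge2Z-C'Z^{2/3}$ with a universal $C'$.
\end{thm}

These results have limits. The conjecture for $B=0$ remains open, and our $B_0$ is not explicit. Ionization energies that are $o((\ln B)^2)$ are not ordered among themselves. We do not prove that $N_*$ is finite, and we do not improve the upper bounds of \cite{sei,nam} on the number of bound electrons.

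The idea of the proof is to write bosonic states as polynomials. Imaginary time evolution with a repulsive contact interaction preserves the absence of zeros in a product of half-planes. Applied to a state with indefinite particle number, it produces a polynomial in the fugacity with only real zeros. Newton's inequalities for its coefficients then become the convexity of the energy.

This mechanism belongs to the Lee--Yang circle of ideas. For quantum spins it goes back to Asano \cite{asano} and to Suzuki and Fisher \cite{sf}; see \cite{lso,bb} for the general theory. The closest earlier results we know concern Markov processes: the exclusion process \cite{bbl} and particle systems with quadratic death rates \cite{lv}. Lemma \ref{ly} below is a variant of these, and its one-variable ingredient is due to Laguerre. We are not aware of an earlier application to ionization energies. The strict inequality in Theorem \ref{t1}, without which nothing would follow for finite $B$, needs a separate argument.

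Section \ref{s2} contains the proof of Theorem \ref{t1}. Section \ref{s3} gives some extensions, including a bound on the spectral gap. Theorems \ref{t2} and \ref{t3} are proved in Section \ref{s4}.

\section{Proof of Theorem \ref{t1}}\label{s2}

We allow a variable coupling, replacing $\delta(x_i-x_j)$ in \eqref{hn} by $g(x_i)\delta(x_i-x_j)$ with $g\ge0$ bounded and continuous. The operator is defined by its quadratic form $q_N$ on $H^1(\R^N)$. All potential terms are infinitesimally form bounded, because $|u(x)|^2\le\eps\|u'\|^2+\eps^{-1}\|u\|^2$ for $u\in H^1(\R)$. As usual, $e(N)$ is also the bottom of the spectrum without any symmetry restriction. Adding a particle in a very wide wave packet shows that $e(N)\le e(N-1)$.

\subsection{Convexity on a lattice}

Let $\Lambda$ be a finite set. Let $t$ be a real symmetric matrix on $\Lambda$ with $t_{xy}\le0$ for $x\ne y$, and let $U_x\ge0$. We represent the bosonic Fock space by polynomials in the variables $(z_x)_{x\in\Lambda}$, with scalar product $\langle z^\alpha,z^\beta\rangle=\alpha!\,\delta_{\alpha\beta}$. The $N$-particle states are the homogeneous polynomials of degree $N$, and the Bose--Hubbard Hamiltonian is
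\begin{equation}\label{bh}
\HH=\sum_{x,y}t_{xy}z_x\partial_{z_y}+\frac12\sum_xU_xn_x(n_x-1),\qquad n_x=z_x\partial_{z_x}.
\end{equation}
Let $\mathcal E(N)$ be its lowest eigenvalue in degree $N$. For a real vector $f$ put $\ell_f=\sum_xf_xz_x$. If $Q$ is homogeneous of degree $N$, then
\begin{equation}\label{rep}
\langle\ell_f^N,Q\rangle=N!\,Q(f).
\end{equation}

A polynomial is called \emph{stable} if it has no zero with $\im z_x>0$ for all $x$. By Hurwitz's theorem, a nonzero limit of stable polynomials of bounded degree is stable.

\begin{lem}[Lee--Yang property]\label{ly}
If $P$ is stable, so is $e^{-s\HH}P$ for all $s\ge0$.
\end{lem}

\begin{proof}
We work in the finite-dimensional space of polynomials of degree at most $d$. By the Lie product formula and Hurwitz's theorem, it suffices to treat the terms of \eqref{bh} separately. The terms linear in $n_x$ can be absorbed into $t$.

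The one-body part maps $P(z)$ to $P(e^{-st}z)$. The matrix $e^{-st}$ has nonnegative entries and a positive diagonal. It therefore maps the product of upper half-planes into itself, and stability is preserved.

It remains to treat $e^{-un_x^2}$ with $u\ge0$. Fix all variables except $z=z_x$ in the upper half-plane. The resulting polynomial $p(z)$ has at most $d$ roots $\zeta_j$, all with $\im\zeta_j\le0$. For $\im z>0$ the set
\[
D=\{0\}\cup\{z/(z-\zeta):\im\zeta\le0\}
\]
is a closed disc. Its real points form the interval $[0,1]$, because $z/(z-\zeta)=\lambda$ means $\zeta=z(1-1/\lambda)$. Since $D$ is convex and contains $0$,
\[
\frac{zp'(z)}{p(z)}=\sum_j\frac z{z-\zeta_j}\in d\cdot D .
\]
So this quotient takes no real value outside $[0,d]$. It follows that $1+\eps n_x$ and $1-\eps n_x$ preserve stability for $0<\eps<1/d$. So does their product $1-\eps^2n_x^2$, and hence so does $e^{-un_x^2}=\lim_{k\to\infty}(1-un_x^2/k)^k$.
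\end{proof}

\begin{lem}[Convexity on a lattice]\label{lat}
$\mathcal E(N-1)+\mathcal E(N+1)\ge2\mathcal E(N)$ for all $N\ge1$.
\end{lem}

\begin{proof}
Let $\ell=\sum_xz_x$ and $d=N+1$. The polynomial $(1+\ell)^d$ is stable. Apply $e^{-s\HH}$ and then set all variables equal to $\lambda$. By \eqref{rep} the result is $\sum_{j=0}^dc_j(s)\lambda^j$, where
\[
c_j(s)=\binom dj\frac1{j!}\,\langle\ell^j,e^{-s\HH}\ell^j\rangle>0 .
\]
By Lemma \ref{ly} this real polynomial has no zeros in the upper half-plane, so all its zeros are real. Newton's inequalities give
\begin{equation}\label{newton}
c_N(s)^2\ge c_{N-1}(s)\,c_{N+1}(s).
\end{equation}
By the Perron--Frobenius theorem there is a ground state of degree $j$ with nonnegative coefficients, and it is not orthogonal to $\ell^j$. Hence $-s^{-1}\ln c_j(s)\to\mathcal E(j)$ as $s\to\infty$. The claim now follows from \eqref{newton}.
\end{proof}

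\subsection{The continuum limit}

Let $\Lambda=\eps\mathbb Z\cap[-\eps^{-1},\eps^{-1}]$. Let $t$ be minus the discrete Dirichlet Laplacian with spacing $\eps$, plus the potential $\eps^{-1}V([x,x+\eps))$. Let $U_x=\eps^{-2}\int_x^{x+\eps}g$. We now regard an $N$-particle state as a symmetric function $\Psi$ on $(\eps\mathbb Z)^N$ that vanishes outside $\Lambda^N$, with $\|\Psi\|^2=\eps^N\sum|\Psi|^2$. The quadratic form of \eqref{bh} is denoted by $q_N^\eps$.

\begin{lem}[Convergence of the eigenvalues]\label{cont}
For fixed $N$ and $m$, the $m$-th eigenvalue of $q_N^\eps$ converges as $\eps\to0$ to the $m$-th min-max value of $q_N$ on symmetric functions.
\end{lem}

\begin{proof}
Symmetric functions in $C_c^\infty(\R^N)$ are a form core. Restricting them to the lattice gives the upper bound.

For the lower bound, let $F\in H^1(\R^N)$ be the multilinear interpolation of $\Psi$. Let $\bar\Psi$ be the step function that equals $\Psi(X)$ on the cube $Q_X=X+[0,\eps)^N$. By Jensen's inequality, $\|F\|\le\|\Psi\|$, and $\|\nabla F\|^2$ is at most the discrete kinetic energy of $\Psi$. By our choice of $t$ and $U$, the potential terms of $q_N^\eps(\Psi)$ equal those of $q_N$ evaluated on $\bar\Psi$.

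Multilinear functions on a cube form a finite-dimensional space, so scaling gives
\[
\sup_{Q_X}|F-\Psi(X)|^2\le C\eps^{2-N}\int_{Q_X}|\nabla F|^2 .
\]
Each cube has mass at most $C\eps^{N-1}$ for the measures $|V|(dx_i)\prod_{k\ne i}dx_k$ and $\delta(x_i-x_j)\,dX$. Hence the $L^2$ norm of $F-\bar\Psi$ is at most $C\sqrt\eps\,\|\nabla F\|$ for these measures, and at most $C\eps\|\nabla F\|$ for Lebesgue measure. With the form bound on the potential terms we get
\[
q_N(F)\le q_N^\eps(\Psi)+C\sqrt\eps\,\|F\|_{H^1}^2,\qquad
\big|\,\|F\|-\|\Psi\|\,\big|\le C\eps\|\nabla F\| .
\]
Take $\Psi$ in the span of the first $m$ lattice eigenvectors. Then $q_N^\eps(\Psi)\le C\|\Psi\|^2$, by the upper bound. Since $\|F\|_{H^1}^2\le2q_N(F)+C\|F\|^2$, it follows that $\|F\|_{H^1}\le C\|\Psi\|$ for small $\eps$. The min-max principle gives the lower bound.
\end{proof}

Lemmas \ref{lat} and \ref{cont} show that, for every admissible $g$,
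\begin{equation}\label{conv}
e(N-1)+e(N+1)\ge2e(N).
\end{equation}

\subsection{The strict inequality}

Now let $g=1$. We first record two standard facts.

Choose $R$ with $\operatorname{supp}V\subset(-R,R)$. Let $\chi_0^2+\chi_1^2=1$ be a smooth partition of unity on $\R$, with $\chi_0$ supported in $|x|\le2R$, $\chi_1$ supported in $|x|\ge R$, and derivatives of size $C/R$. For $S\subset\{1,\dots,N\}$ put $J_S=\prod_{i\in S}\chi_1(x_i)\prod_{i\notin S}\chi_0(x_i)$. We use the IMS formula and drop the nonnegative terms that involve particles in $S$. This gives
\begin{equation}\label{ims}
h_N\ge\sum_Se(N-|S|)\,J_S^2-CNR^{-2}.
\end{equation}
In particular, the essential spectrum lies in $[e(N-1),\infty)$. So $e(N)$ is an isolated eigenvalue if $\iota(N)>0$.

Next, the Lipschitz function
\[
J=\frac12\sum_i\int|x_i-y|\,dV(y)+\frac14\sum_{i<j}|x_i-x_j|
\]
has Laplacian equal to the potential in \eqref{hn}. If $\Psi$ is an eigenfunction, $e^{-J}\Psi$ therefore solves an elliptic equation with bounded coefficients. By elliptic regularity and Harnack's inequality, the ground state $\Psi_N$ is unique, continuous and strictly positive. We normalize it and define its contact density
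\[
\sigma_N(x)=\binom N2\int\Psi_N(x,x,X)^2\,dX,\qquad\sigma_0=\sigma_1=0 .
\]

Suppose that $\iota(N)=\iota(N+1)=\kappa^2>0$, and let $N$ be the smallest number for which such an equality occurs. By \eqref{conv}, the ground states $\Psi_j$ exist for $1\le j\le N+1$. Moreover, $\iota(N-1)>\kappa^2$ if $N\ge2$.

Replace the coupling by $g=1+\tau\gamma$, with $\gamma$ continuous and compactly supported. For small $|\tau|$ the quantity $e(N-1)+e(N+1)-2e(N)$ is differentiable in $\tau$. It is nonnegative by \eqref{conv}, and it vanishes at $\tau=0$. Hence its derivative vanishes there. Since $\gamma$ is arbitrary, first order perturbation theory gives $\sigma_{N-1}+\sigma_{N+1}=2\sigma_N$, and so
\begin{equation}\label{contra}
\sigma_{N+1}\le2\sigma_N\quad\text{almost everywhere.}
\end{equation}
For $N=1$ this is already absurd. For $N\ge2$ we show that $\sigma_N$ decays faster than $\sigma_{N+1}$. The two estimates use the methods of Agmon \cite{agmon} and of Carmona and Simon \cite{cs}.

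\medskip\noindent
\emph{Upper bound on $\sigma_N$.} Choose $0<\alpha_1<\kappa$ and $0<\alpha_2<\sqrt{\iota(N-1)}$ such that $\alpha=\alpha_1+\alpha_2>2\kappa$. Let $x_{(1)}\ge x_{(2)}$ be the two largest coordinates, and put
\[
\phi=\alpha_1(x_{(1)}-2R)_++\alpha_2(x_{(2)}-2R)_+ .
\]
On the support of $J_S$ we have the following three cases.
\begin{itemize}
\item If $S=\emptyset$, then $\phi=0$.
\item If $|S|=1$, then $|\nabla\phi|^2\le\alpha_1^2<e(N-1)-e(N)$.
\item If $|S|\ge2$, then $|\nabla\phi|^2\le\alpha_1^2+\alpha_2^2<e(N-2)-e(N)$.
\end{itemize}
For large $R$, \eqref{ims} therefore gives
\[
h_N-e(N)-|\nabla\phi|^2\ge c-CJ_\emptyset^2\qquad\text{with }c>0 .
\]
Let $\phi_k=\min\{\phi,k\}$. By the eigenvalue equation, $h_N-e(N)-|\nabla\phi_k|^2$ has zero expectation in $e^{\phi_k}\Psi_N$. Thus $\|e^{\phi_k}\Psi_N\|^2\le C/c$, and the same equation bounds the $H^1$ norm uniformly in $k$. So $e^\phi\Psi_N\in H^1(\R^N)$. Where $x_1=x_2=x$ we have $\phi\ge\alpha(x-2R)$. Taking the trace on this hyperplane yields
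\begin{equation}\label{upper}
\int_0^\infty e^{2\alpha x}\sigma_N(x)\,dx<\infty .
\end{equation}

\noindent
\emph{Lower bound on $\sigma_{N+1}$.} Fix $\beta$ with $2\kappa<\beta<\alpha$. Let $\Omega\ge0$ be the normalized Dirichlet ground state of $h_{N-1}$ in $(-R,R)^{N-1}$, extended by zero. Its energy is $e(N-1)+\eta$, where $\eta\ge0$ and $\eta\to0$ as $R\to\infty$. The extension is a subsolution:
\begin{equation}\label{sub}
q_{N-1}(\Omega,F)\le\big(e(N-1)+\eta\big)\langle\Omega,F\rangle\qquad\text{for }0\le F\in H^1 .
\end{equation}
To see this, take $F$ smooth, test the equation for $\Omega$ with $F\Omega/(\Omega+\tau)$, and let $\tau\downarrow0$.

For $x,y>R$ define
\[
w(x,y)=\int\Omega(X)\Psi_{N+1}(x,y,X)\,dX .
\]
This is a continuous, strictly positive $H^1$ function. Test the equation for $\Psi_{N+1}$ with $\xi(x,y)\Omega(X)$, where $\xi\ge0$ is supported in $x,y>R$. On the support of this test function the two outer particles interact neither with $V$ nor with the other particles. Using \eqref{sub} and $e(N-1)-e(N+1)=2\kappa^2$, we obtain
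\begin{equation}\label{super}
\big(-\Delta+\delta(x-y)+2\kappa^2+\eta\big)w\ge0\qquad\text{for }x,y>R .
\end{equation}

Let $p$ be the positive Dirichlet ground state of $-2\partial^2+\delta$ on $(-W,W)$. Its eigenvalue $\lambda_W$ is at most $2\pi^2/W^2$. Choose $R$ and $W$ so large that $2\kappa^2+\eta+\lambda_W\le\beta^2/2$. Then
\[
\omega(x,y)=e^{-\beta(x+y)/2}\,p(x-y)
\]
satisfies the reverse of \eqref{super} in the half-strip
\[
G=\{|x-y|<W,\ x+y>2R+W+2\},
\]
and it vanishes on the two long sides. Choose $c>0$ such that $c\,\omega\le w$ on the short side. Then $\xi=(c\,\omega-w)_+$ belongs to $H_0^1(G)$. Testing the two inequalities with $\xi$ and subtracting shows that $\xi=0$.

Hence $w(x,x)\ge c\,p(0)e^{-\beta x}$ for large $x$. By the Cauchy--Schwarz inequality, $\sigma_{N+1}(x)\ge c'e^{-2\beta x}$ for large $x$. Since $\beta<\alpha$, this contradicts \eqref{contra} and \eqref{upper}. Theorem \ref{t1} is proved. \qed

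\section{Generalizations of Theorem \ref{t1}}\label{s3}

The proof contains more than we stated.
\begin{itemize}
\item Lemma \ref{lat} uses no geometry. It gives convexity for the Bose--Hubbard model on every finite graph, with arbitrary one-body potential and arbitrary on-site repulsion, provided the hopping has the usual sign.
\item Inequality \eqref{conv} holds for position-dependent couplings $g\ge0$.
\item The same zero-free property bounds the excitation spectrum, as we now show.
\end{itemize}
The use of Lee--Yang theorems to obtain gaps goes back to Penrose and Lebowitz \cite{pl}, and it has also been pursued for quantum spin systems. In our setting it takes the following form.

\begin{thm}[Spectral gap]\label{t4}
Under the conditions of Theorem \ref{t1}, let $e'(N)$ be the second min-max value of $h_N$ on symmetric functions. Then
\[
e'(N)-e(N)\ge\tfrac12\big(\iota(N)-\iota(N+1)\big).
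\]
The same inequality holds for \eqref{bh} on every connected graph with at least two vertices.
\end{thm}

\begin{proof}
By Lemma \ref{cont} it suffices to treat \eqref{bh}. In degree $N$ the ground state $\Psi$ is unique and has positive coefficients. Let $\Phi$ be a real eigenvector for the second eigenvalue $\mathcal E'$. Suppose that $\mathcal E'<\bar{\mathcal E}$, where $\bar{\mathcal E}=\frac12(\mathcal E(N-1)+\mathcal E(N+1))$.

The quotient $\Phi/\Psi$ is not constant on the positive orthant. Choose $f>0$ and $x\in\Lambda$ such that its derivative with respect to $z_x$ does not vanish at $f$. The polynomial
\[
P=(1+az_x)(1+\ell_f)^N,\qquad a=-\Psi(f)/\partial_{z_x}\Psi(f),
\]
is real and stable. By \eqref{rep}, its scalar product with a homogeneous $Q$ of degree $N$ equals $N!\,(Q(f)+a\,\partial_{z_x}Q(f))$. This vanishes for $Q=\Psi$ but not for $Q=\Phi$.

Put $\mu=\frac12(\mathcal E(N+1)-\mathcal E(N-1))$. By Lemma \ref{lat},
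\[
\mathcal E(j)-\mu j\ge\bar{\mathcal E}-\mu N\qquad\text{for all }j\ne N .
\]
Consider the stable polynomials
\[
e^{s(\mathcal E'-\mu N)}\big(e^{-s\HH}P\big)(e^{s\mu}z).
\]
As $s\to\infty$, all their components of degree $j\ne N$ tend to zero. The limit is a nonzero real homogeneous polynomial $Q$ of degree $N$, which is stable and orthogonal to $\Psi$.

This is impossible, because all coefficients of such a $Q$ have the same sign \cite{cosw}. We recall the argument. Since $Q(if)=i^NQ(f)$, the polynomial $Q$ has no zero in the positive orthant; say it is positive there. Factorization in one variable gives $\im(\partial_{z_y}Q/Q)\le0$ on the product of upper half-planes. By the open mapping theorem, $\partial_{z_y}Q$ is either stable or identically zero. Evaluation at $if$ gives $\partial_{z_y}Q(f)\ge0$ for all $f>0$. Iterating, all derivatives of order $N$ are nonnegative.
\end{proof}

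\section{Application to homogeneous fields}\label{s4}

From now on $V=-\sum_kZ_k\delta(\cdot-r_k)$ and $L=\ln B$.

\subsection{The high field limit}

For atoms the next lemma is Theorem 1.1 of \cite{bsy}. We give a proof that includes molecules. It follows \cite{bsy} in treating the transverse coordinates as parameters, but replaces their superharmonicity argument by an integral representation.

\begin{lem}[High field limit]\label{high}
For fixed $N$, $E(N,B)/L^2\to e(N)$ as $B\to\infty$.
\end{lem}

\begin{proof}
Constants may depend on $N$ and the nuclei. Write $\x=(\x^\perp,x/L)$. At transverse distance $r$ the Coulomb potential then equals $L^2v_r(x)$, where
\[
v_r(x)=L^{-1}(x^2+L^2r^2)^{-1/2}.
\]
We have $v_r(x)\le(L|x|)^{-1}$, and $\big||u(x)|^2-|u(0)|^2\big|\le C|x|^{1/2}\|u\|_{H^1}^2$ for $u\in H^1(\R)$. Therefore, uniformly in $r>0$,
\begin{equation}\label{delta}
\Big|\int v_r|u|^2-\vartheta(r)|u(0)|^2\Big|\le\frac CL\|u\|_{H^1}^2,
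\end{equation}
where
\[
\vartheta(r)=\int_{-1}^1v_r=\frac2L\operatorname{arsinh}\frac1{Lr}.
\]
The function $\vartheta$ is decreasing, and $\vartheta(2r)\ge\vartheta(r)-C/L$. For large $B$ we have $\vartheta(sB^{-1/2})\le1+|\ln s|$ for all $s>0$. Also, $\vartheta(sB^{-1/2})\to1$ for each fixed $s$.

\emph{Upper bound.} Take a normalized Schwartz function of the $N$ transverse variables that lies in the lowest Landau band for unit field, with all spins down and with the required symmetry. Rescale it to the length $B^{-1/2}$, and multiply it by a symmetric function of the longitudinal variables. By \eqref{delta} and dominated convergence, $\limsup E(N,B)/L^2\le e(N)$.

\emph{Lower bound.} We first cut off the attraction near the axis. Let $\tilde r=\max\{|\x^\perp|,B^{-1/2}\}$. Let $Y\ge0$ be the amount by which $|\x-\RR_k|^{-1}$ decreases when $|\x^\perp|$ is replaced by $\tilde r$. We claim that
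\begin{equation}\label{cut}
Y\le CL^{-1}H_\A+CL .
\end{equation}
Let $\Pi$ be the projection onto the lowest Landau band with spin down. It commutes with $H_\A$, and $Y\le2\Pi Y\Pi+2\Pi^\perp Y\Pi^\perp$.

The transverse density of a normalized state in this band is at most $B/2\pi$. Hence $\Pi Y\Pi$ is bounded by the longitudinal potential $(B/2\pi)\int Y\,d\x^\perp$, whose integral along the field is $\frac12$. This potential is at most $L^{-1}p_3^2+CL$, where $p_3$ is the momentum along the field, and $p_3^2\le H_\A$.

On the range of $\Pi^\perp$ we have $H_\A\ge2B$, and so $(-i\nabla+\A)^2\le\frac32H_\A$ there. The diamagnetic inequality and the ground state energy of hydrogen give $Y\le L^{-1}(-i\nabla+\A)^2+L/4$. This proves \eqref{cut}.

We use \eqref{cut} and then $H_\A\ge p_3^2$. After that the transverse coordinates are parameters. Put $\theta_i=\vartheta(\tilde r_i)\in[0,1]$. Since $|\x_i^\perp-\x_j^\perp|\le2\max\{\tilde r_i,\tilde r_j\}$, the estimate \eqref{delta} shows that
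\[
L^{-2}H_{N,B}\ge h^\theta-CL^{-1}\Big(1-\sum_i\partial_i^2\Big),
\]
where
\[
h^\theta=\sum_i\big(-\partial_i^2+\theta_iV(x_i)\big)+\sum_{i<j}\min\{\theta_i,\theta_j\}\,\delta(x_i-x_j).
\]
Now $h^\theta=\int_0^1h^{(\tau)}\,d\tau$. Here $h^{(\tau)}$ is the Hamiltonian \eqref{hn} for the particles with $\theta_i>\tau$, plus the kinetic energy of the others. Since $e(n)\ge e(N)$ for $n\le N$, each $h^{(\tau)}$ is at least $e(N)$. So $h^\theta\ge e(N)$. Also $-\sum_i\partial_i^2\le2h^\theta+C$, uniformly in $\theta$. Together these give $E(N,B)/L^2\ge e(N)-C/L$.
\end{proof}

\subsection{Large atoms}

Let $K=1$ and $r_1=0$. We use the hyperstrong energy of \cite{lsy},
\[
e^{\HS}(n)=-\frac1{48}\Big((2Z)^3-(2Z-n)_+^3\Big).
\]
For $n\le2Z$ it is the minimum of $\int(\psi')^2-Z\psi(0)^2+\frac12\int\psi^4$ subject to $\int\psi^2=n$; see \cite[Section 3]{lsy}. The following is a quantitative form of Theorem 1.2 in \cite{bsy}.

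\begin{lem}[Energy bounds]\label{bounds}
For all $N$ and $Z$,
\[
e^{\HS}(N)-\tfrac12Z^2\le e(N)\le e^{\HS}(N)+\tfrac1{48}.
\]
\end{lem}

\begin{proof}
Product states give $e(N)\le e^{\HS}(N)$ for $N\le2Z$. For larger $N$ use $e(N)\le e(\lfloor2Z\rfloor)$.

For the lower bound, let $m_i$ be the number of particles strictly between $0$ and $x_i$. Put $W_i=\frac12\operatorname{sgn}(x_i)(Z-m_i)_+$. As a distribution in $x_i$,
\[
\partial_iW_i\ge Z\delta(x_i)-\tfrac12\sum_{j\ne i}\delta(x_i-x_j).
\]
Expanding $\sum_i\|\partial_i\Psi+W_i\Psi\|^2\ge0$ therefore gives $h_N\ge-\sum_iW_i^2$. If $n_+$ and $n_-$ particles lie on the two half-lines, then
\[
\sum_iW_i^2=\frac14\sum_\pm\sum_{j=0}^{n_\pm-1}(Z-j)_+^2\le\frac{Z^2}2+\frac12\int_0^{N/2}(Z-\tau)_+^2\,d\tau .
\]
Here we used that the integral is a concave function of its upper limit. The last term equals $-e^{\HS}(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
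Put $k=(2Z-N)_+$ and $m=\lceil Z^{2/3}\rceil$. The derivative of $-e^{\HS}(n)$ is $(2Z-n)_+^2/16$. By Theorem \ref{t1} and Lemma \ref{bounds},
\[
\iota(N)\ge\frac{e(N)-e(N+m)}m\ge\frac{(k-m)_+^2}{16}-2m^2 .
\]
In the same way, for $N\ge m$,
\[
\iota(N)\le\frac{e(N-m)-e(N)}m\le\frac{(k+m)^2}{16}+2m^2 .
\]
For $N<m$ the last bound follows from $\iota(N)\le\iota(1)=Z^2/4$. Taking square roots proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

(a) For fixed $N$ this is Lemma \ref{high}. To obtain uniformity, sum the Hamiltonians of all subsets of $N-1$ particles. Since the repulsion is positive, this gives $(N-1)E(N,B)\ge NE(N-1,B)$. Hence $|E(N,B)|/N$ is nonincreasing in $N$, and
\[
0\le I(N,B)\le\frac{|E(N-1,B)|}{N-1}\le\frac{|E(M,B)|}M\qquad\text{for all }N>M .
\]
After division by $L^2$, the right side tends to $|e(M)|/M$. The same number bounds $\iota(N)$ for $N>M$.

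The operator $h_M$ is a convex combination, with weights $Z_k/Z$, of atomic Hamiltonians with charge $Z$ at $r_k$. By Lemma \ref{bounds}, $|e(M)|$ is therefore bounded independently of $M$. So $|e(M)|/M\to0$ as $M\to\infty$, and the convergence is uniform.

(b) By Theorem \ref{t1}, $\iota(1)>\dots>\iota(M)>\iota(M+1)\ge0$. These finitely many strict inequalities and (a) give \eqref{main} for large $B$.

(c) We show by induction that $\iota(N)>0$ if $N-1\le Z$. Let $\rho$ be the one-particle density of $\Psi_{N-1}$, with $\rho=0$ for $N=1$. Trial functions of the form $f(x_N)\Psi_{N-1}$ give
\[
e(N)\le e(N-1)+\inf\operatorname{spec}(-\partial^2+V+\rho).
\]
The measure $\nu=V+\rho$ has total mass $N-1-Z\le0$. It is not zero, since $\rho$ has no atoms. Choose $\gamma\in C_c^\infty(\R)$ with $\int\gamma\,d\nu<0$, and a smooth, compactly supported cutoff $\chi$ that equals $1$ near the origin. Let $f=\chi(\cdot/R)+\tau\gamma$. As $R\to\infty$,
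\[
\int(f')^2+\int f^2\,d\nu\ \longrightarrow\ \nu(\R)+2\tau\int\gamma\,d\nu+O(\tau^2),
\]
which is negative for small $\tau>0$. Hence $\iota(N)>0$. \qed

\end{document}
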